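\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\vr}{\mathbf{r}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\vre}{\varepsilon}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sys}{sys}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Exponential recurrence for friendly measures]{Friendly measures, exponential recurrence and the dimension of singular vectors}
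\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Every $\x\in\R^n$ has rational approximations of the quality promised by Dirichlet's theorem, and for most $\x$ one cannot do much better at all scales at once. The metric theory asks whether this stays true when $\x$ is confined to a submanifold or a fractal and, if it does, how small the exceptional set is. This paper is about the second question.

A \emph{weight} is a vector $\vr=(r_1,\dots,r_n)$ with positive entries adding up to $1$. Its extreme entries are denoted by $r_{\min}$ and $r_{\max}$. For $\delta>0$ and $T\ge1$ consider the system
\begin{equation}\label{system}
\max_i|qx_i-p_i|^{1/r_i}<\frac{\delta}{T},\qquad q<\delta T
\end{equation}
in the unknowns $\p\in\Z^n$, $q\in\N$. Given an unbounded set $\TT\subset[1,\infty)$, let $\Sing(\vr,\TT)$ consist of those $\x$ such that, for each $\delta>0$, the system is solvable for all large $T\in\TT$. We omit $\TT$ when it is all of $[1,\infty)$. For $\vn=(1/n,\dots,1/n)$, the elements of $\Sing(\vn)$ are Khintchine's \emph{singular} vectors \cite{Khi}.

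Kleinbock and Weiss \cite[Theorem 1.1]{KW1} proved that $\Sing(\vr,\TT)$ is null for every \emph{friendly} measure in the sense of \cite{KLW}. Their argument examines one value of $T$ at a time, so it gives neither a rate nor a bound on dimension. Such bounds have since been found for Lebesgue measure, for self-similar sets and for certain products of self-similar sets; see \S\ref{inher}. Here we prove an exponential rate for all friendly measures, all weights and all sets $\TT$.

We use two terms which are defined in \S\ref{inher}. A measure is \emph{$\alpha$-friendly} on an open set $U$ if it is friendly there with decay exponent $\alpha$. It is \emph{oblique} if small pieces of its support do not flatten along coordinate hyperplanes. Absolutely decaying measures are oblique, and so is the volume on a submanifold near any point where no coordinate function is critical. Put
\[
r_*=\begin{cases}r_{\max}&\text{if $\mu$ is oblique on $U$,}\\ r_{\min}&\text{otherwise,}\end{cases}
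\]
and let $N(\TT)$ be the number of integers $j$ for which $\TT$ meets $[e^j,e^{j+1})$.

\begin{thm}\label{thm: rate}
Let $\mu$ be $\alpha$-friendly on $U$, let $X\subset U$ be compact, let $\vr$ be a weight and let $0<\kappa<\alpha r_*$. Then there are $C,\delta>0$ such that for every $\TT\subset[1,\infty)$,
\[
\mu\big(\{\x\in X:\eqref{system}\text{ is solvable for all }T\in\TT\}\big)\le Ce^{-\kappa N(\TT)}.
\]
\end{thm}

The theorem of Kleinbock and Weiss follows from the case $N(\TT)=\infty$. The rate lets us treat all weights simultaneously, and it bounds the packing dimension $\dim_P$, hence also the Hausdorff dimension $\dim_H$.

\begin{thm}\label{thm: dim}
Let $\TT\subset[1,\infty)$ be unbounded, and write $N_t=N(\TT\cap[1,e^t])$.
\begin{itemize}
\item[(a)] If $\mu$ is friendly and $\limsup_{t\to\infty}N_t/\log t=\infty$, then the union of the sets $\Sing(\vr,\TT)$ over all weights $\vr$ is $\mu$-null.
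\item[(b)] Let $\mu$ be $\alpha$-friendly on $U$, and suppose there are $c,d>0$ with $\mu(B)\ge cs^d$ for all balls $B\subset U$ of radius $s\le1$ centered in $\supp\mu$. Let $p=\liminf_{t\to\infty}N_t/t$. Then for any nonempty set $\mathcal R$ of weights,
\[
\dim_P\Big(U\cap\supp\mu\cap\bigcup_{\vr\in\mathcal R}\Sing(\vr,\TT)\Big)\le d-p\,\alpha\inf_{\vr\in\mathcal R}\frac{r_*}{1+r_{\max}}.
\]
In particular, if $\mu$ is oblique then
\begin{equation}\label{all weights}
\dim_P\Big(U\cap\supp\mu\cap\bigcup_{\text{\rm all }\vr}\Sing(\vr)\Big)\le d-\frac{\alpha}{n+1}.
\end{equation}
\end{itemize}
\end{thm}

Thus $\Sing(\vr)$ has positive codimension in the support of every Ahlfors regular $\alpha$-friendly measure, with no self-similarity or smoothness assumed. The constants $\alpha r_{\max}$ and $\alpha/(n+1)$ cannot be improved:

\begin{thm}\label{thm: sharp}
\begin{itemize}
\item[(a)] For each $0<\alpha<1$ there is an oblique $\alpha$-friendly measure on $\R^n$ for which the conclusion of Theorem \ref{thm: rate}, with $X$ the closed unit ball, fails for every $\vr$ and every $\kappa>\alpha r_{\max}$.
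\item[(b)] Let $n\ge2$ and $0<\alpha<d<1$. There is an Ahlfors $d$-regular measure $\mu$, oblique and $\alpha$-friendly on a neighborhood of its support, with
\[
\dim_H\big(\supp\mu\cap\Sing(\vn)\big)\ge d-\frac{d}{n+1}.
\]
\end{itemize}
\end{thm}

So the exponent in Theorem \ref{thm: rate} is optimal for every weight in the class of oblique measures, and for $\vr=\vn$ in the class of all friendly measures. We do not determine the best exponent when the weights are unequal and the measure is not oblique; see Remark \ref{rem: open}.

In \S\ref{dynam} we pass to trajectories in the space of lattices. In \S\ref{inher} we state a nondivergence estimate for an arbitrary set of times, and deduce Theorems \ref{thm: rate} and \ref{thm: dim} from it. The estimate is proved in \S\ref{quant}. The proof combines the flags of rational subspaces of \cite{KM} with the integral inequalities of \cite{EMM}, which were applied to singular systems in \cite{KKLM,Kha,AG}. A small piece of a friendly measure may be so thin that the usual height function does not contract on it. We use instead a function of the piece which also records the subspaces that threaten to become short at later times. Theorem \ref{thm: sharp} is proved in \S\ref{constr}.

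\section{Singular vectors and trajectories of lattices}\label{dynam}

Write $\R^{n+1}=\R^n\oplus\R\ve_0$, and let $|\cdot|$ be the Euclidean norm on this space and on its exterior algebra. In $G=\SL(n+1,\R)$ consider the elements
\[
\tau(\x)=\begin{pmatrix}I_n&\x\\0&1\end{pmatrix},\qquad g_t^{(\vr)}=\diag(e^{r_1t},\dots,e^{r_nt},e^{-t}),
\]
and put $\Lambda^{(\vr)}_t(\x)=g^{(\vr)}_t\tau(\x)\Z^{n+1}$. We drop the superscript when $\vr$ is fixed. Let $\sys\Lambda$ be the length of a shortest nonzero vector of $\Lambda$, and let $K_\vre$ be the compact set of unimodular lattices with $\sys\Lambda\ge\vre$. By Dani's correspondence (\cite{Dani}, \cite[Proposition 2.1]{KW1}), $\x\in\Sing(\vr,\TT)$ if and only if $\sys\Lambda_t(\x)\to0$ as $t\to\infty$ in $\log\TT$. We will also need the following estimates.

\begin{lem}\label{lem: corr}
\begin{itemize}
\item[(a)] If \eqref{system} is solvable with $\delta\le1$ and $T=e^t$, then $\sys\Lambda_t(\x)<\sqrt{n+1}\,\delta^{r_{\min}}$.
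\item[(b)] $\sys\Lambda_{t'}(\x)\le e^{|t-t'|}\sys\Lambda_t(\x)$ for all $t,t'$.
\item[(c)] If $0\le t\le L$, $|\vr-\vr'|\le1/L$ and $|\x-\x'|\le e^{-(1+r_{\max})L}$, then $\sys\Lambda^{(\vr')}_t(\x')\le6\sys\Lambda^{(\vr)}_t(\x)$.
\end{itemize}
\end{lem}

\begin{proof}
In (a), all coordinates of $g_t\tau(\x)(-\p,q)$ are less than $\delta^{r_{\min}}$ in absolute value. Part (b) holds because $\|g_t\|\le e^{|t|}$. In (c), the first lattice is the image of the second under
\[
g_t^{(\vr')}g_{-t}^{(\vr)}\,\tau\big(e^tg_t^{(\vr)}(\x'-\x)\big),
\]
which has norm at most $2e$.
\end{proof}

\section{Quantitative inheritance and friendly measures}\label{inher}

The theorem of \cite{KW1} has been strengthened in two directions. One is to fix $\delta$. This was done for friendly measures and small $\delta$ in \cite{KW2}. Equidistribution gives the best constant for special measures, such as analytic curves \cite{Sh} and self-similar measures \cite{SW}. The other direction, which is ours, is to estimate the dimension. The closest results known to us are these.

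\begin{itemize}
\item[(a)] For $n\ge2$, $\dim_H\Sing(\vr)=n-1/(1+r_{\max})$. This is due to Cheung and Chevallier \cite{Ch,CC} for equal weights, to Liao, Shi, Solan and Tamam \cite{LSST} for $n=2$, and to Kim and Park \cite{KP} and Yang and Zhu \cite{YZ} in general. An exponential estimate for Lebesgue measure and equal weights underlies \cite{KKLM}.
\item[(b)] On a self-similar set of dimension $d$ with the open set condition, Khalil \cite{Kha} bounded the Hausdorff dimension of $\Sing(\vn)$ by $d-\min_\ell(n-\ell+1)\alpha_\ell/(n+1)$. Here $\alpha_\ell$ is the decay exponent near affine subspaces of codimension $\ell$.
\item[(c)] On a product of homogeneous self-similar subsets of $\R$ with the open set condition, of dimensions $d_i>0$, Aggarwal and Ghosh \cite{AG} showed that $\Sing(\vr)$ has packing codimension at least $n\,r_{\min}\min_id_i/(1+r_{\max})$.
\end{itemize}

These results use more about the measure than its exponent $\alpha$, and where they apply they can be stronger than ours. On the other hand, Theorem \ref{thm: dim} improves (c) whenever $r_{\max}>nr_{\min}$, since by Fubini's theorem such a product is absolutely decaying with $\alpha=\min_id_i$. For instance, on the square of the middle-third Cantor set the codimension in (c) tends to $0$ as $r_{\max}\to1$, while ours tends to $\log2/(2\log3)$.

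\medskip

We recall the definitions of \cite{KLW}. Let $\mu$ be a locally finite Borel measure on $\R^n$ and let $U$ be open. Below, $B=B(\x,s)$ ranges over the open balls in $U$ centered in $\supp\mu$, and $\|f\|_{\mu,B}$ is the supremum of $|f|$ on $B\cap\supp\mu$. The measure is \emph{Federer} on $U$ if $\mu(B)/\mu(B(\x,s/3))$ is bounded, and \emph{nonplanar} if all affine hyperplanes are null. A function $f$ is \emph{$(C,\alpha)$-good} on $U$ if for all $B$ and all $\vre>0$,
\begin{equation}\label{good}
\mu\big(\{\y\in B:|f(\y)|<\vre\|f\|_{\mu,B}\}\big)\le C\vre^\alpha\mu(B).
\end{equation}
The measure is \emph{$(C,\alpha)$-decaying} if all affine functions are $(C,\alpha)$-good. We call $\mu$ \emph{$\alpha$-friendly on $U$} if it is nonplanar, Federer on $U$, and $(C,\alpha)$-decaying on $U$ for some $C$. It is \emph{friendly} if almost every point has a neighborhood on which it is $\alpha$-friendly for some $\alpha>0$.

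We call $\mu$ \emph{oblique} on $U$ if there is $c>0$ such that, for all $B$, the projection of $B\cap\supp\mu$ to each coordinate axis has diameter at least $cs$. Recall that $\mu$ is \emph{absolutely decaying} with exponent $\alpha$ if the $\vre s$-neighborhood of any hyperplane meets $B$ in measure at most $C\vre^\alpha\mu(B)$. Such a measure is oblique and is decaying with the same exponent.

For another example, take a connected real analytic curve not contained in a hyperplane. Away from a discrete set of parameters, length on a short arc is oblique, and it is $\frac1n$-friendly by \cite[Proposition 3.4]{KM}. By \eqref{all weights}, the points of the curve which are singular for some weight form a set of packing dimension at most $1-\frac1{n(n+1)}$.

\medskip

Our main estimate is the following. Here $|S|$ is the Lebesgue measure of $S$, and $\mu$ is read as an outer measure where necessary.

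\begin{thm}\label{thm: main}
Let $\mu$ be $\alpha$-friendly on $U$, let $X\subset U$ be compact, and let $0<\rho\le1$ and $0<\kappa<\alpha\rho$. There are $C,\vre>0$ such that for every weight with $r_*\ge\rho$ and every measurable $S\subset[0,\infty)$,
\[
\mu\big(\{\x\in X:\Lambda^{(\vr)}_t(\x)\notin K_\vre\text{ for all }t\in S\}\big)\le Ce^{-\kappa|S|}.
\]
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm: rate} assuming Theorem \ref{thm: main}]
Take $\rho=r_*$, and let $S$ be the union of the intervals $[j,j+1)$, $j\in\Z$, which meet $\log\TT$. Then $|S|=N(\TT)$. By Lemma \ref{lem: corr}(a,b), any $\delta\le1$ with $e\sqrt{n+1}\,\delta^{r_{\min}}\le\vre$ will do.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: dim} assuming Theorem \ref{thm: main}]
Null sets and bounds on packing dimension are stable under countable unions. So we may assume that $\mu$ is $\alpha$-friendly on $U$, and consider only points of a compact set $X'$ lying in the interior of a compact set $X\subset U$. We may also consider only the weights with $r_*\ge\rho$ and $r_{\max}\le\rho'$, for fixed positive rationals $\rho,\rho'$.

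Fix $\kappa<\alpha\rho$ and take $\vre$ from Theorem \ref{thm: main}. For $m\in\N$ let $Z_m$ be the set of $\x\in X'\cap\supp\mu$ such that, for one of these weights,
\[
\sys\Lambda^{(\vr)}_t(\x)<\vre/(6e)\quad\text{for all }t\in[m,\infty)\cap\log\TT.
\]
The singular vectors in question lie in $\bigcup_mZ_m$.

For large $L$, let $S$ be the union of the intervals $[j,j+1)$ meeting $[m,L]\cap\log\TT$, so that $|S|\ge N_L-m$. Put $s=e^{-(1+\rho')(L+1)}$. Our set of weights has a $\frac1{L+1}$-dense subset with $O(L^{n-1})$ elements. By Lemma \ref{lem: corr}(b,c), each point of the $s$-neighborhood $Z_m^{(s)}$ of $Z_m$ lies in the set of Theorem \ref{thm: main} for some weight in this subset. Hence
\[
\mu\big(Z_m^{(s)}\big)=O\big(L^{n-1}e^{-\kappa(N_L-m)}\big).
\]
In case (a) the right-hand side tends to $0$ along a subsequence, so $\mu(Z_m)=0$. In case (b), a $2s$-separated subset of $Z_m$ has at most $c^{-1}s^{-d}\mu(Z_m^{(s)})$ points. So the upper box dimension of $Z_m$, and with it the packing dimension, is at most $d-p\kappa/(1+\rho')$. To finish, let $\kappa\to\alpha\rho$, and note that for each weight one can take $\rho/(1+\rho')$ arbitrarily close to $r_*/(1+r_{\max})$. Inequality \eqref{all weights} follows since $r_{\max}\ge1/n$.
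\end{proof}

\section{A nondivergence estimate for sets of times}\label{quant}

We prove Theorem \ref{thm: main} in a more general setting, in which balls are replaced by nested partitions.

Let $\zeta$ be a bounded random vector in $\R^n$. Suppose the underlying probability space carries a refining sequence of finite measurable partitions into sets of positive probability, starting with the trivial one. The elements of the partitions are called \emph{cells}, and the whole space is the \emph{root}. The \emph{children} of a cell are its subsets in the next partition. In geometric statements a cell $Q$ stands for the closed convex hull of $\zeta(Q)$; this gives a meaning to $\x\in Q$, to $\diam Q$ and to $\|f\|_Q=\max_Q|f|$.

Given $A\ge1$, we call these data an \emph{$(A,\alpha)$-tree} if the following hold for all cells $Q$, affine functions $f$ and $\vre>0$:
\begin{itemize}
\item[(T1)] $\PP\big(|f(\zeta)|<\vre\|f\|_Q\ \big|\ Q\big)\le A\vre^\alpha$;
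\item[(T2)] $\|f\|_Q\le A\|f\|_{Q'}$ for every child $Q'$ of $Q$;
\item[(T3)] the root has nonempty interior and diameter at most $1$, and the maximal diameter of a cell in the $k$th partition tends to $0$.
\end{itemize}
The tree is \emph{oblique} if the projection of each cell $Q$ to each coordinate axis has diameter at least $A^{-1}\diam Q$. Composing with unit linear functionals, one sees that (T1), (T2) and \eqref{good} extend from affine functions to affine maps into any Euclidean space, with the same constants.

\begin{thm}\label{thm: tree}
Given an $(A,\alpha)$-tree, $0<\rho\le1$ and $0<\kappa<\alpha\rho$, there are $C,\vre>0$ with the following property. Suppose that $r_{\min}\ge\rho$, or that the tree is oblique and $r_{\max}\ge\rho$. Then for all measurable $S\subset[0,\infty)$,
\[
\PP\big(\Lambda^{(\vr)}_t(\zeta)\notin K_\vre\text{ for all }t\in S\big)\le Ce^{-\kappa|S|}.
\]
\end{thm}

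\begin{proof}[Proof of Theorem \ref{thm: main}]
By \cite[Theorem 2.1]{KRS} there are $\theta,c\in(0,1)$ and nested Borel partitions $\mathcal D_k$ of $\supp\mu$ such that each $E\in\mathcal D_k$ contains a point $\x_E$ with
\[
\supp\mu\cap B(\x_E,c\theta^k)\subset E\subset B_E:=B(\x_E,\theta^k/c).
\]
Fix $k_0$ large in terms of the distance from $X$ to the complement of $U$. Finitely many $E_0\in\mathcal D_{k_0}$ meet $X$. It suffices to check that each of them is a tree, when equipped with the normalized restriction of $\mu$, the identity map $\zeta$ and the partitions $\mathcal D_k$, $k\ge k_0$.

The Federer property gives $c'>0$ such that $\mu(E')\ge c'\mu(B_E)$ whenever $E\subset E_0$ is a cell and $E'$ is $E$ or a child of $E$. Thus \eqref{good} for $B_E$ implies (T1). It also implies $\sup_{E'}|f|\ge(c'/C)^{1/\alpha}\|f\|_{\mu,B_E}$, which gives (T2). Nonplanarity gives (T3). If $\mu$ is oblique, the inner balls show that the tree is oblique.
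\end{proof}

For the rest of the section we fix the data of Theorem \ref{thm: tree}. No constant will depend on $\vr$, and those implied by $\ll$ and $\gg$ depend only on $n$ and $A$. Choose $\beta<\alpha$ and $\kappa_1$ with $\kappa<\kappa_1<\beta\rho$, and then $R\ge2A$ with
\begin{equation}\label{choice R}
nA(A/R)^\alpha R^\beta\le1/2.
\end{equation}
Put $\Omega=C_0R$, where $C_0=C_0(n,A)\ge8$ will be fixed in the proof of Lemma \ref{lem: flag}.

Let $I=\{i:r_i\ge\rho\}$, and let $\pi_I$ be the orthogonal projection onto $\R^I=\operatorname{span}\{\ve_i:i\in I\}$. Under either hypothesis of the theorem,
\begin{equation}\label{dominant}
\diam Q\le A\diam\pi_I(Q)\quad\text{for every cell }Q.
\end{equation}
Let $\Pi$ be the orthogonal projection of $\bigwedge\R^n$ onto the span of the basic wedge products which involve at least one $\ve_i$ with $i\in I$. For $t\ge0$ set
\[
\sigma_t(Q)=\diam(e^tg_tQ),\qquad
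\mathcal U_t=\Big\{\frac{g_t\y}{|g_t\y|}:\y\in\R^n,\ 0<|\y|\le7A|\pi_I\y|\Big\}.
\]

For a rational subspace $V\subset\R^{n+1}$ of dimension $k$, let $\vw_V$ be $\Omega^{k(n+1-k)}$ times the wedge product of a basis of $V\cap\Z^{n+1}$, with $\vw_{\{0\}}=1$. Write
\[
g_t\tau(\x)\vw_V=\xi_V(t)\wedge\ve_0+z_V(t,\x),\qquad \xi_V\in{\textstyle\bigwedge^{k-1}}\R^n,\quad z_V\in{\textstyle\bigwedge^k}\R^n.
\]
Since $\tau(\x)$ fixes $\R^n$ pointwise and sends $\ve_0$ to $\ve_0+\x$, the term $\xi_V(t)$ does not depend on $\x$, and
\begin{equation}\label{affine}
z_V(t,\x')-z_V(t,\x)=\xi_V(t)\wedge e^tg_t(\x'-\x).
\end{equation}
Define
\[
b_V(t,Q)=\max_{\x\in Q}|\Pi z_V(t,\x)|,\qquad c_V(t,\x)=\inf_{\vu\in\mathcal U_t}|\vu\wedge z_V(t,\x)|.
\]
Say that $V$ is \emph{live} for $(t,Q)$ if
\[
1\le\dim V\le n,\qquad|\xi_V(t)|\le1,\qquad\min_{\x\in Q}c_V(t,\x)\le1.
\]
(When $r_{\min}\ge\rho$, the last condition is automatic and $\Pi z_V=z_V$. The reader may wish to consider this case first.) Finally, let
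\[
M(t,Q)=\sup\{1/b_V(t,Q):V\text{ is live for }(t,Q)\},\qquad\sup\varnothing=0.
\]
A subspace which is live for a child $Q'$ of $Q$ is live for $Q$, so (T2) gives $M(t,Q')\le AM(t,Q)$.

Let $D\ge1$ be a time step, to be chosen later, and put $t_j=jD$. A random point determines a decreasing sequence of cells. Let $Q_j$ be the first of them with $\sigma_{t_j}(Q_j)\le1$; thus $Q_0$ is the root. The cells of the sequence from $Q_j$ to $Q_{j+1}$, inclusive, form \emph{stage $j$}. Their number is not assumed to be bounded uniformly in $j$. Theorem \ref{thm: tree} rests on two lemmas.

\begin{lem}\label{lem: root}
$M(t,Q_0)\le C'e^{-\rho t}$ for all $t\ge0$, where $C'$ depends only on the tree.
\end{lem}

\begin{lem}\label{lem: stage}
There are $c,C_1>0$, independent of $D$ and $j$, with the following property. For $l\ge1$ let $M_l^*$ be the maximum of $M(t_{j+l},Q)$ over the cells $Q$ of stage $j$, and let $Y_l=\EE\big((M_l^*)^\beta\mid Q_j\big)$. Put $Y_0=0$, $\eta_1=1$, and $\eta_l^2=c^{-1}e^{D-(1+\rho)(l-1)D}$ for $l\ge2$. Then for all $l\ge1$,
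\[
Y_l\le C_1\big(M(t_{j+l},Q_j)^\beta+\eta_l^\beta+e^{-\beta\rho D}Y_{l-1}\big).
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm: tree}]
Choose $D$ so large that
\[
C_1e^{(\kappa_1-\beta\rho)D}\le1/2\quad\text{and}\quad4C_1e^{-\kappa_1D}\le\gamma:=e^{-\kappa D},
\]
and define
\[
F_j=\sum_{l\ge0}e^{\kappa_1lD}M(t_{j+l},Q_j)^\beta.
\]
By Lemma \ref{lem: root}, $F_0$ is bounded independently of $\vr$, and all $M(t,Q)$ are finite. By induction on $l$, so are all $Y_l$.

Multiply the inequality of Lemma \ref{lem: stage} by $e^{\kappa_1(l-1)D}$ and sum over $1\le l\le L$. The terms with $Y_{l-1}$ contribute at most half of the left-hand side. The series $\sum_le^{\kappa_1(l-1)D}\eta_l^\beta$ converges, because $\kappa_1<\beta\rho\le\beta(1+\rho)/2$. Letting $L\to\infty$, we find a constant $C_2>0$ with
\[
\EE(F_{j+1}\mid Q_j)\le\sum_{l\ge1}e^{\kappa_1(l-1)D}Y_l\le\frac\gamma2F_j+C_2.
\]
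The cell $Q_j$ determines $Q_0,\dots,Q_{j-1}$, so we may iterate. For all $j'>j$ this gives $\EE(F_{j'}\mid Q_j)\le\frac\gamma2F_j+2C_2$, which is at most $\gamma F_j$ when $F_j\ge H:=4C_2/\gamma$. Hence, for any $j_1<\dots<j_m$,
\begin{equation}\label{markov}
\begin{split}
H\,\PP(F_{j_1},\dots,F_{j_m}\ge H)&\le\EE\big(F_{j_m}\mathbf 1_{\{F_{j_1},\dots,F_{j_{m-1}}\ge H\}}\big)\\
&\le\gamma^{m-1}\EE F_{j_1}\le\gamma^{m-1}(F_0+2C_2).
\end{split}
\end{equation}

Suppose that $\Lambda_{t_j}(\zeta)\notin K_{\vre_1}$, where $\vre_1\le\Omega^{-n}$. Then for some rational line $V$, both $|\xi_V(t_j)|$ and $|z_V(t_j,\zeta)|$ are less than $\Omega^n\vre_1$. This line is live for $(t_j,Q_j)$. Since $\sigma_{t_j}(Q_j)\le1$, \eqref{affine} gives $b_V(t_j,Q_j)\le2\Omega^n\vre_1$. So if $\vre_1$ is a small enough constant, then $F_j\ge H$.

Put $\vre=e^{-D}\vre_1$. The set $S$ meets at least $|S|/D$ of the intervals $[t_j,t_{j+1})$. On the event in the theorem, Lemma \ref{lem: corr}(b) shows that $F_j\ge H$ for each such $j$. The result follows from \eqref{markov}.
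\end{proof}

The proofs of the two lemmas need some linear algebra. First, for $0\le h\le t$,
\begin{equation}\label{back}
\begin{gathered}
|\xi_V(t-h)|\le e^h|\xi_V(t)|,\qquad c_V(t-h,\x)\le c_V(t,\x),\\
b_V(t-h,Q)\le e^{-\rho h}b_V(t,Q).
\end{gathered}
\end{equation}
Indeed, $g_{-h}$ has norm at most $1$ on $\bigwedge\R^n$, commutes with $\Pi$, and has norm at most $e^{-\rho h}$ on the image of $\Pi$. For the second inequality one also uses that, for a unit vector $\vu$, the number $|\vu\wedge z|$ is the distance from $z$ to the space of multiples of $\vu$ in the exterior algebra.

Next, let $\vu\in\mathcal U_t$. The coordinates in $I$ are expanded by $g_t$ at least as much as the others, so $|\pi_I\vu|\ge1/(8A)$. Let $\iota_\varphi$ denote contraction with a vector $\varphi$, so that
\[
\langle\varphi,\vu\rangle z=\iota_\varphi(\vu\wedge z)+\vu\wedge\iota_\varphi z.
\]
For $\varphi\in\R^I$ we have $\iota_\varphi z=\iota_\varphi\Pi z$. Taking $\varphi=\pi_I\vu/|\pi_I\vu|$, we get
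\begin{equation}\label{cone}
|z|\le8A\big(|\vu\wedge z|+|\Pi z|\big)\qquad\text{for }\vu\in\mathcal U_t,\ z\in{\textstyle\bigwedge^k}\R^n.
\end{equation}

\begin{lem}\label{lem: two}
Let $f_1,f_2$ be affine maps from a compact convex set to Euclidean spaces. There is a point at which $|f_i|\ge\frac17\max|f_i|$ for both $i$.
\end{lem}

\begin{proof}
We may assume that $f_i$ is real-valued, $|f_i|\le1$, and $f_i(\p_i)=1$ for some $\p_i$. Let $\p=(3\p_1+\p_2)/4$. Then $f_1(\p)\ge1/2$ and $4f_2(\p)-3f_2(\p_1)=1$, so one of $\p$, $\p_1$ will do.
\end{proof}

The next lemma picks out a direction in which a cell is long.

\begin{lem}\label{lem: long}
For each cell $Q$ and each $t\ge0$ there is $\vu\in\mathcal U_t$ such that, for all $V$, all $\x,\x'\in Q$ and all $h\ge0$,
\begin{itemize}
\item[(a)] $|\vu\wedge\xi_V(t)|\ll b_V(t,Q)/\sigma_t(Q)$;
\item[(b)] $|z_V(t,\x')-z_V(t,\x)|\ll b_V(t,Q)$;
\item[(c)] $|z_V(t,\x)|\ll1+b_V(t,Q)$ if $V$ is live for $(t,Q)$;
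\item[(d)] $\sigma_{t+h}(Q)\gg e^{(1+\rho)h}\sigma_t(Q)$.
\end{itemize}
\end{lem}

\begin{proof}
Write $\xi,b,\sigma$ for $\xi_V(t),b_V(t,Q),\sigma_t(Q)$. Lemma \ref{lem: two} gives $\y\in Q-Q$ such that $|\pi_I\y|\ge\frac17\diam\pi_I(Q)$ and the vector $\vv=e^tg_t\y$ has length at least $\sigma/7$. By \eqref{dominant}, $\vu=\vv/|\vv|$ lies in $\mathcal U_t$.

By \eqref{affine}, $|\Pi(\xi\wedge\vv')|\le2b$ for every $\vv'\in e^tg_t(Q-Q)$. Applying \eqref{cone} to $z=\xi\wedge\vv$ gives (a). Consequently $|\vu\wedge\xi\wedge\vv'|\ll b$, and applying \eqref{cone} to $\xi\wedge\vv'$ gives (b). The bound in (c) holds by \eqref{cone} at a point where $c_V\le1$, and then by (b) on all of $Q$. Finally, $\sigma_{t+h}(Q)\ge e^h|g_h\vv|\ge e^{(1+\rho)h}|\pi_I\vv|$, which gives (d).
\end{proof}

The main geometric step shows that subspaces which nearly realize $M(t,Q)$ form a flag. For $M(t,Q)\ge1$ this resembles the familiar arguments of \cite{KM,EMM}. We need it also when $M(t,Q)$ is very small, and there the length of the cell is used. (Auxiliary group elements are also used to handle unequal weights in \cite{BNY}.)

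\begin{lem}\label{lem: flag}
Let $t\ge0$, $\lambda>0$, and let $Q$ be a cell with $M(t,Q)\le R\lambda$. For $i=1,2$, suppose there is a cell $Q^i\supset Q$ such that $V_i$ is live for $(t,Q^i)$ and $b_{V_i}(t,Q^i)\le1/\lambda$. If $\lambda<1$, suppose also that
\begin{equation}\label{newborn}
\lambda^2\sigma_t(Q)\,|\xi_{V_i}(t)|\ge1,\qquad i=1,2.
\end{equation}
Then one of $V_1,V_2$ contains the other.
\end{lem}

\begin{proof}
Suppose not, and let $W_1=V_1\cap V_2$, $W_2=V_1+V_2$. By Lemma \ref{lem: two} there is $\x\in Q$ with $|\Pi z_{W_i}(t,\x)|\ge\frac17b_{W_i}(t,Q)$ for both $i$. We evaluate everything at $(t,\x)$, and write $\tilde\vw_V=g_t\tau(\x)\vw_V$. By the hypotheses and Lemma \ref{lem: long}(c),
\begin{equation}\label{upper}
|\xi_V|\le1,\qquad|\Pi z_V|\le1/\lambda,\qquad|z_V|\ll1+1/\lambda\qquad(V=V_1,V_2).
\end{equation}
On the other hand,
\begin{equation}\label{lower}
\max\big(|\xi_W|,\,c_W,\,\lambda|\Pi z_W|\big)\ge\frac1{7R}\qquad(W=W_1,W_2).
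\end{equation}
Indeed, $c_W=1$ if $W=\{0\}$, and $|\xi_W|=1$ if $W=\R^{n+1}$. Any other $W$ which is not live for $(t,Q)$ has $|\xi_W|>1$ or $c_W>1$. A live $W$ has $b_W(t,Q)\ge1/(R\lambda)$.

In any lattice, the product of the covolumes of the intersection and the sum of two rational subspaces is at most the product of their own covolumes \cite[Lemma 5.6]{EMM}. Since $V_1,V_2$ are not nested, the exponents $k(n+1-k)$ for $W_1,W_2$ add up to at least $2$ less than those for $V_1,V_2$. So for every $h\in G$,
\[
|h\tilde\vw_{W_1}|\,|h\tilde\vw_{W_2}|\le\Omega^{-2}|h\tilde\vw_{V_1}|\,|h\tilde\vw_{V_2}|.
\]
We will find $h\in G$ with
\begin{equation}\label{goal}
|h\tilde\vw_{V_i}|\ll1,\qquad|h\tilde\vw_{W_i}|\gg1/R\qquad(i=1,2).
\end{equation}
This gives $\Omega\ll R$, a contradiction once $C_0$ is large enough.

\emph{Case $\lambda\ge1$.} For $\varphi$ in the closed unit ball of $\R^I$, let $h_\varphi\in G$ be the map $\vv\mapsto\vv+\lambda\langle\varphi,\vv\rangle\ve_0$. Then
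\[
h_\varphi\tilde\vw_V=\tilde\vw_V+\lambda\,\ve_0\wedge\iota_\varphi\Pi z_V.
\]
The upper bounds in \eqref{goal} hold for every $\varphi$, by \eqref{upper}. For the lower bounds, note that $c_W\le|z_W|$ and $\sum_{i\in I}|\iota_{\ve_i}z|^2\ge|\Pi z|^2$. Taking $\varphi=0$ or $\varphi=\pm\ve_i$, we see from \eqref{lower} that $\max_\varphi|h_\varphi\tilde\vw_W|\gg1/R$ for $W=W_1,W_2$. By Lemma \ref{lem: two}, a single $\varphi$ serves for both.

\emph{Case $\lambda<1$.} Take $\vu$ from Lemma \ref{lem: long}. Let $h$ multiply $\vu$ by $\lambda$, multiply $\ve_0$ by $1/\lambda$, and fix the vectors orthogonal to both. Decompose $\xi=\xi^\parallel+\xi^\perp$ and $z=z^\parallel+z^\perp$ orthogonally, where the first summands are multiples of $\vu$, and $|\xi^\perp|=|\vu\wedge\xi|$, $|z^\perp|=|\vu\wedge z|$. Then
\[
|h(\xi\wedge\ve_0+z)|^2=|\xi^\parallel|^2+\lambda^{-2}|\xi^\perp|^2+\lambda^2|z^\parallel|^2+|z^\perp|^2.
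\]
This is at least each of $|\xi|^2$, $|\vu\wedge z|^2$ and $\lambda^2|z|^2$. So the lower bounds follow from \eqref{lower}.

Now let $\xi,z$ belong to $V_1$ or $V_2$. By \eqref{upper}, $|\xi|\le1$ and $\lambda|z|\ll1$. By Lemma \ref{lem: long}(a) and \eqref{newborn},
\[
|\xi^\perp|\ll\frac1{\lambda\sigma_t(Q)}\le\lambda|\xi|\le\lambda.
\]
Since $\xi\wedge\ve_0+z$ is decomposable and $\xi\ne0$, we can write $z=\xi\wedge\p$ with $|\p|=|z|/|\xi|$. Therefore $|z^\perp|\le|\xi^\perp||\p|\ll\lambda|z|\ll1$. This proves \eqref{goal}.
\end{proof}

It remains to prove Lemmas \ref{lem: root} and \ref{lem: stage}.

\begin{proof}[Proof of Lemma \ref{lem: root}]
Let $V$ be live for $(t,Q_0)$. By \eqref{back} it is enough to bound $b_V(0,Q_0)$ from below.

If $V\not\subset\R^n$, then $|\xi_V(0)|\ge1$ by integrality. The root contains a ball, and this ball has a diameter orthogonal to the proper subspace $V\cap\R^n$ of $\R^n$. Applying \eqref{affine} and Lemma \ref{lem: long}(b) to its endpoints gives the bound.

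If $V\subset\R^n$, then $z_V(t,\x)=g_t\vw_V$. Were $\Pi\vw_V=0$, \eqref{cone} would give $c_V(t,\x)\ge\Omega/(8A)>1$ for all $\x$, and $V$ would not be live. So $|\Pi\vw_V|\ge1$, again by integrality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem: stage}]
Let $Q'$ be a child of $Q$ and $\x'\in Q'$. Applying (T2) to $\x\mapsto e^tg_t(\x-\x')$ gives $\sigma_t(Q')\ge\sigma_t(Q)/(2A)$. Hence $\sigma_{t_{j+1}}(Q_{j+1})\ge\min(\frac1{2A},\diam Q_0)$. By Lemma \ref{lem: long}(d) there is $c>0$, depending only on the tree, such that
\begin{equation}\label{long cell}
\sigma_{t_{j+l}}(Q)\ge ce^{(1+\rho)(l-1)D}\quad\text{for all $l\ge1$ and all $Q$ in stage }j.
\end{equation}
This is the constant $c$ of the statement.

Fix $l\ge1$, put $t=t_{j+l}$, and condition on $Q_j$ throughout. Let $Z=e^{-\rho D}M^*_{l-1}$ if $l\ge2$, and $Z=0$ if $l=1$. For $m\ge0$ put
\[
\lambda_m=R^m\max\big(M(t,Q_j),\eta_l\big).
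\]
We claim that
\begin{equation}\label{levels}
\PP(M_l^*>\lambda_{m+1})\le nA(A/R)^\alpha\,\PP(M_l^*>\lambda_m)+\PP(Z>\lambda_m).
\end{equation}

Write $\lambda=\lambda_m$. Run through the cells of stage $j$, and \emph{mark} a subspace $V$ at the first cell $Q^V$ for which it is live at time $t$ with $b_V(t,Q^V)<1/\lambda$. Something gets marked if and only if $M_l^*>\lambda$. Nothing is marked at $Q_j$. So a marked $V$ was live but unmarked at the parent of $Q^V$, and (T2) gives
\[
b_V(t,Q^V)\ge1/(A\lambda).
\]
Order the marked subspaces by the time of marking, breaking ties by a fixed enumeration of the rational subspaces. Whether $V$ is the $i$th marked subspace and is marked at a given cell is determined by that cell. Therefore (T1), applied to $\Pi z_V(t,\cdot)$ on that cell, shows the following for each $i$: the probability that an $i$th marked subspace $V$ exists and satisfies
\begin{equation}\label{drop}
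|\Pi z_V(t,\zeta)|<1/(R\lambda)
\end{equation}
is at most $A(A/R)^\alpha\,\PP(M_l^*>\lambda)$. To prove \eqref{levels}, it now suffices to show that if $M_l^*>R\lambda$ and $Z\le\lambda$, then one of the first $n$ marked subspaces satisfies \eqref{drop}.

Let $Q'$ be the first cell of the stage with $M(t,Q')>R\lambda$. Its parent $Q$ belongs to the stage and has $M(t,Q)\le R\lambda$. Some $V$ is live for $(t,Q')$ with $b_V(t,Q')<1/(R\lambda)$, and this $V$ satisfies \eqref{drop}. By (T2) and the inequality $R\ge A$, it is marked at or before $Q$.

We check that Lemma \ref{lem: flag} applies to any two subspaces marked at or before $Q$. If $l=1$ this is clear, because $\lambda\ge1$. Let $l\ge2$, and let $W$ be such a subspace. If $|\xi_W(t)|\le e^{-D}$, then by \eqref{back} $W$ is live for $(t-D,Q^W)$ with $b_W(t-D,Q^W)<e^{-\rho D}/\lambda$. This contradicts $Z\le\lambda$. So $|\xi_W(t)|>e^{-D}$, and \eqref{newborn} follows from \eqref{long cell} and $\lambda\ge\eta_l$.

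The subspaces marked at or before $Q$ thus form a chain of proper nonzero subspaces of $\R^{n+1}$, and there are at most $n$ of them. Hence $V$ is among the first $n$ marked subspaces, and \eqref{levels} is proved.

Put $a_m=\lambda_m^\beta\,\PP(M_l^*>\lambda_m)$. By \eqref{levels} and \eqref{choice R},
\[
a_{m+1}\le\tfrac12a_m+R^\beta\lambda_m^\beta\,\PP(Z>\lambda_m).
\]
Also $a_0\le\lambda_0^\beta$, and $\sum_{m:\lambda_m<Z}\lambda_m^\beta\le Z^\beta/(1-R^{-\beta})$. Consequently
\[
Y_l\le\lambda_0^\beta+R^\beta\sum_{m\ge0}a_m\le(1+2R^\beta)\lambda_0^\beta+\frac{2R^{2\beta}}{1-R^{-\beta}}\,\EE Z^\beta.
\]
As $\EE Z^\beta=e^{-\beta\rho D}Y_{l-1}$, the lemma holds with $C_1$ depending only on $R$ and $\beta$.
\end{proof}

\section{Constructing friendly measures with many singular vectors}\label{constr}

In this section we prove Theorem \ref{thm: sharp}. Part (a) needs only one rational point.

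\begin{proof}[Proof of Theorem \ref{thm: sharp}(a)]
Let $d\mu=|\x|^{\alpha-n}d\x$. The measure of $B=B(\x,s)$ is comparable to $s^n\max(|\x|,s)^{\alpha-n}$, so $\mu$ is Federer.

Consider the $\vre s$-neighborhood of a hyperplane, with $\vre<1$. If $|\x|\ge2s$, the density varies by a bounded factor on $B$, and the neighborhood has relative measure $O(\vre)$. Otherwise $B\subset B(0,3s)$. The ball $B(0,\vre s)$ has measure $O((\vre s)^\alpha)$, and the neighborhood meets the dyadic shell of radius $s'\ge\vre s$ in measure $O(\vre s\,(s')^{\alpha-1})$. These contributions add up to $O(\vre^\alpha\mu(B))$. So $\mu$ is absolutely decaying with exponent $\alpha$.

Given $\delta$, take $\TT=[T_0,T]$ with $T_0>\max(1,1/\delta)$ fixed and $T$ large. If $|\x|<(\delta/T)^{r_{\max}}$, then $\p=0$, $q=1$ solves \eqref{system} throughout $\TT$. These $\x$ have measure a constant times $T^{-\alpha r_{\max}}$, while $N(\TT)=\log T+O(1)$.
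\end{proof}

For part (b) we steer a Cantor set through suitable rational points. As in \cite{Khi,Ch}, a new lattice vector becomes short before the previous one has grown. Fix $n\ge2$ and $0<\alpha<d<1$.

Let $N$ be large, put $\theta=N^{-1/d}$, and fix an integer $m>n/(1-d)$. There are $4\theta$-separated points $\p_1=0,\p_2,\dots,\p_N$ of norm at most $1/4$, no $m$ of which lie within $2\theta$ of one hyperplane. To see this, choose $N$ independent uniform points in $B(0,1/8)$. Separation fails with probability $O(N^2\theta^n)$. The second condition can be tested on $O(\theta^{-n})$ slabs of width $O(\theta)$, so it fails with probability $O(\theta^{-n}(N\theta)^m)$. Both probabilities tend to $0$, and it remains to translate the points. Fix such an $N$, large enough that $\theta\le1/2$ and $m/N\le\theta^\alpha$. Implied constants may now depend on these choices.

We build closed balls of radius $\theta^j$ in generation $j$, starting from the unit ball. Each ball $B$ is assigned a \emph{shift} $\y_B$ with $|\y_B|\le1/4$. If $B$ has generation $j$ and center $\x_B$, its $N$ children have centers $\x_B+\theta^j(\y_B+\p_i)$. The children lie in $B$, and distinct balls of generation $j$ are at distance at least $2\theta^j$. Let $\mu$ give mass $N^{-j}$ to each of them.

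Whatever the shifts, $\mu$ is Ahlfors $d$-regular. The $\theta^l$-neighborhood of a hyperplane meets at most $m$ children of any ball of generation less than $l$. So its relative measure in a ball of generation $j\le l$ is at most $\theta^{\alpha(l-j)}$. It follows that $\mu$ is absolutely decaying with exponent $\alpha$ on any bounded open set. Let $\nu$ be the measure obtained when all shifts are zero. Its support contains $0$ and spans $\R^n$.

We use the following case of \cite[Theorem 4.3]{KLW}; see also \cite[Theorem 4.2]{KW1}.

\begin{thm}\label{thm: KLW}
Let $\Phi:\R^n\to G$ be continuous and $0<\eta\le1$. Suppose that, for the wedge product $\vw$ of a basis of any nonzero primitive subgroup of $\Z^{n+1}$, the function $|\Phi(\cdot)\vw|$ is $(C,\alpha)$-good on $B(0,2\cdot3^n)$ with respect to $\nu$, and has supremum at least $\eta$ on $\supp\nu$. Then for $0<\vre\le\eta$,
\[
\nu\big(\{\y:\Phi(\y)\Z^{n+1}\notin K_\vre\}\big)\le\tilde C(\vre/\eta)^\alpha,
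\]
where $\tilde C$ depends only on $C$, $\alpha$ and $\nu$.
\end{thm}

Put $a=\theta^{-1/(n+1)}$ and $g=\diag(a,\dots,a,a^{-n})=g^{(\vn)}_{n\log a}$, so that $g\tau(\y)g^{-1}=\tau(\y/\theta)$. For a ball $B$ of generation $j$ let $\Lambda_B=g^j\tau(\x_B)\Z^{n+1}$, and let $\Lambda_B^*$ be its dual lattice. Call $B$ \emph{$\vre$-ready} if
\[
\sys\Lambda_B\le2a\vre\quad\text{and}\quad\sys\Lambda_B^*\ge c_1\vre,
\]
where $c_1\in(0,1]$ depends only on $\nu$ and is fixed in the next proof.

\begin{lem}\label{lem: cycle}
For each $\vre\in(0,1]$ there is an integer $h=h(\vre)\ge1/\vre$ with the following property. Let $B$ be an $\vre$-ready ball of generation $j$, and let $\vre'\in[\vre/2,\vre]$. There are a shift $\y_B$ and an integer $l$ with $|l-(n+1)h|\le\vre h$ such that, if the descendants of $B$ of generations $j+1,\dots,j+l-1$ have zero shift, then at least $\frac12N^{l-h}$ descendants of generation $j+l$ are $\vre'$-ready and consist of points $\x$ with
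\begin{equation}\label{stay}
\sys\big(g^{j+i}\tau(\x)\Z^{n+1}\big)\ll\vre^{1/4}\qquad(0\le i\le l).
\end{equation}
\end{lem}

\begin{proof}
The covering radius of a lattice $\Lambda$ is $\ll1/\sys\Lambda^*$ \cite[Chapter XI]{Cas}. So $\Lambda_B$ contains a primitive vector $\y_0+q\ve_0$ with $0<q\ll1/\vre$ and $|\y_0|\le q/4$. Take $\y_B=-\y_0/q$. Then $q\ve_0$ is a primitive vector of $\Lambda=\tau(\y_B)\Lambda_B$. This lattice lies in a compact set depending only on $\vre$. Hence $q$, and the covolumes of all subgroups of $\Lambda$, are bounded below in terms of $\vre$.

Let $l$ be the integer with
\[
\vre'\le a^l\theta^hq<a\vre'.
\]
Then $l-(n+1)h$ is bounded in terms of $\vre$, as required when $h$ is large. Let $B'$ be the descendant of generation $j+h$ centered at $\x_B+\theta^j\y_B$. Its points have the form $\x=\x_{B'}+\theta^{j+h}\y$ with $|\y|\le1$, and
\[
g^{j+i}\tau(\x)\Z^{n+1}=g^i\tau(\theta^h\y)\Lambda.
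\]
In the coordinate $\y$, the descendants of $B'$ of generation $j+l$ are the balls of generation $l-h$ in the construction of $\nu$.

For $0\le i\le l$, this lattice contains a nonzero vector of length $\ll a^i\vre$, because $B$ is $\vre$-ready. It also contains
\begin{equation}\label{new vector}
a^i\theta^hq\,\y+a^{-ni}q\,\ve_0,
\end{equation}
which has length $\ll\vre+a^{-ni}/\vre$. Use the first vector when $a^i\le\vre^{-3/4}$ and the second otherwise. Since $n\ge2$, this proves \eqref{stay} on all of $B'$. For $i=l$ and $h$ large, \eqref{new vector} has length at most $2a\vre'$, which is the first condition of $\vre'$-readiness.

For the second condition, let $\vw=\xi\wedge\ve_0+z$ represent a primitive subgroup of $\Lambda$ of rank $k$, where $1\le k\le n$. As $\supp\nu$ contains $0$ and spans $\R^n$,
\[
\sup_{\y\in\supp\nu}|g^l\tau(\theta^h\y)\vw|\ge c_2\,a^{kl}\max\big(|z|,\theta^h|\xi|\big),
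\]
with $c_2\in(0,1]$ depending only on $\nu$. We claim that the right-hand side is at least $c_2\vre'$ once $h$ is large in terms of $\vre$.
\begin{itemize}
\item If $k\ge2$, it is $\gg a^{2l}\theta^h|\vw|\ge a^l\vre'|\vw|/q$, which tends to infinity with $h$.
\item If $k=1$ and $|\xi|\ge q$, the claim holds by the choice of $l$.
\item If $k=1$ and $|\xi|<q$, then $\vw$ is not parallel to the primitive vector $q\ve_0$. So $|z|=|\vw\wedge q\ve_0|/q$ is bounded below in terms of $\vre$, and $a^l|z|$ tends to infinity with $h$.
\end{itemize}

Passing to annihilators matches the primitive subgroups of a unimodular lattice with those of its dual, and preserves covolume. The covolumes here are norms of affine maps of $\y$, so they are good with constants depending only on $\nu$. Theorem \ref{thm: KLW} therefore applies to the duals of the lattices $g^l\tau(\theta^h\y)\Lambda$, with $\eta=c_2\vre'$. It gives $c_1$, depending only on $\nu$, such that these duals lie in $K_{2c_1\vre'}$ for a set of $\y$ of $\nu$-measure at least $1/2$.

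This set meets at least $\frac12N^{l-h}$ balls of generation $l-h$. Moving $\y$ to the center of its ball changes the lattice by some $\tau(\y')$ with $|\y'|\le1$, and so changes the dual $\sys$ by a factor of at most $2$. The corresponding descendants of $B'$ are thus $\vre'$-ready.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: sharp}(b)]
Choose $\vre_1=1$ and $\vre_{k+1}\in\{\vre_k,\vre_k/2\}$, tending to $0$ so slowly that $h_k=h(\vre_k)=o(k)$. The unit ball is $1$-ready; select it. In round $k$, apply Lemma \ref{lem: cycle} with $(\vre,\vre')=(\vre_k,\vre_{k+1})$ to each ball selected in the previous round, and select the descendants which it provides. Give zero shift to all balls which are never selected. This defines $\mu$.

Let $E\subset\supp\mu$ be the set of points which lie in a selected ball in every round. By \eqref{stay}, Lemma \ref{lem: corr}(b) and Dani's correspondence, $E\subset\Sing(\vn)$.

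Distribute a unit mass on $E$ by dividing the mass of each selected ball equally among its selected descendants in the next round. Along a branch, let $l_1,l_2,\dots$ be the integers given by the lemma. Uniformly over the branches, $l_k/h_k\to n+1$, $l_k\to\infty$ and $l_k=o(k)$. If
\[
l_1+\dots+l_k\le j<l_1+\dots+l_{k+1},
\]
the ball of generation $j$ on this branch has mass at most
\[
\prod_{i\le k}2N^{-(l_i-h_i)}=N^{-(\frac n{n+1}+o(1))j}=(\theta^j)^{\frac{nd}{n+1}+o(1)}.
\]
Since the balls of generation $j$ are $2\theta^j$ apart, the mass distribution principle gives $\dim_HE\ge nd/(n+1)$.
\end{proof}

\begin{remark}
The proof of Theorem \ref{thm: dim}(b) also covers vectors which are singular on average. More generally, the same bound holds for the vectors whose trajectories spend a lower proportion at least $p$ of the time outside every compact set. One cuts $[0,L]$ into blocks of length $H$, applies Theorem \ref{thm: main} to each of the at most $2^{L/H+1}$ unions of blocks, and finally lets $H\to\infty$.
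\end{remark}

\begin{remark}\label{rem: open}
For oblique measures, Theorem \ref{thm: main} holds for every $\kappa<\alpha/n$ with constants independent of the weight. We do not know whether every $\kappa<\alpha/n$ is admissible for all $\alpha$-friendly measures and all weights; without obliqueness our proof reaches only $\alpha r_{\min}$. Also, Theorem \ref{thm: sharp}(b) shows that the coefficient of $\alpha$ in Theorem \ref{thm: dim}(b) is optimal for $\vr=\vn$ and in \eqref{all weights}, but we do not claim this for an individual unequal weight.
\end{remark}

\end{document}
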